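\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathsf K}
\newcommand{\xx}{\mathsf x}
\newcommand{\yy}{\mathsf y}
\newcommand{\nn}{\mathbf n}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\epsilon}
\newcommand{\Sine}{\mathrm{Sine}_1}
\newcommand{\JOE}{\mathrm{JOE}}
\newcommand{\Var}{\mathrm{Var}}
\renewcommand{\Re}{\mathrm{Re}\,}

\begin{document}

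\title{Uniform spanning trees with many arms\\ and universality of GOE statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A uniform spanning tree on a square grid of mesh $\delta$ is conditioned to contain $n$ disjoint branches joining a hole to the boundary of a planar domain. For fixed $n$ and a shrinking hole, the endpoints of these branches are known to converge to the Circular Orthogonal Ensemble. Do they obey the local laws of large random matrices when $n$ grows with the grid?

We prove that they do, in the largest possible range. Let the domain be convex or have $C^2$ boundary, and let $n\to\infty$. Then the unfolded endpoints converge to the $\Sine$ process, the bulk limit of the Gaussian Orthogonal Ensemble, at all positions outside a set of vanishing density, if and only if $\delta n\to0$. The hole may be microscopic or macroscopic, and the starting points are arbitrary. For general simply connected domains we give a necessary and sufficient condition for the same conclusion.

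The main observation is that the endpoints lying between two given branches form a Jacobi ensemble in a random conformal coordinate.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

Condition a planar \textbf{uniform spanning tree} (UST) to contain $n$ disjoint branches running from a hole to the boundary. Berestycki, Lis, Liu and Peltola~\cite{BLLP25} proved that, for fixed $n$, the endpoints of the branches converge to the Circular Orthogonal Ensemble (COE) when first the mesh $\delta$ and then the hole shrink to zero. This had been conjectured by Arista and O'Connell~\cite{AO19}, and was known for $n=2,3$ by work of Kenyon~\cite{Ken00}. It belongs to a circle of predictions going back to Cardy~\cite{Car03}.

The characteristic phenomenon of random matrix theory, however, is \textbf{universality}: as the size grows, the local statistics of very different systems approach a common limit. One can of course let $n\to\infty$ in the COE. That says nothing about a tree with, say, $\delta^{-1/2}$ arms, or about a hole that does not shrink. We show here that the tree itself belongs to the universality class of the Gaussian Orthogonal Ensemble (GOE), and we determine for which $n$ it does so. To our knowledge, no earlier result on these local statistics lets $n$ grow at a prescribed rate.

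\subsection{Statement of the problem}

We measure lengths in lattice units. A finite set $U\subset\Z^2$ is \emph{simply connected} if it and its complement are connected. In that case the interior $\tilde U$ of the union of the closed unit squares centred on $U$ is a Jordan domain. We write $\partial U$ for the set of edges $a=(a^-,a^+)$ with $a^-\in U$ and $a^+\notin U$. We identify such an edge with its midpoint on $\partial\tilde U$, and order these edges counterclockwise.

\medskip
\textbf{Setup.} For each $\delta$ in a sequence tending to $0$, we are given the following data. Their dependence on $\delta$ is left implicit.
\begin{enumerate}
\item Simply connected sets $\K\subset V$, with $0$ in the \textbf{hole} $\K$. If $\phi\colon\tilde V\to\D$ is conformal with $\phi(0)=0$, then $\phi(\tilde\K)\subset r_0\D$ for a fixed $r_0<1$.
\item An integer $n$ tending to infinity, and $n$ edges of $\partial\K$, in counterclockwise order, with distinct outer endpoints $x_1,\dots,x_n$.
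\end{enumerate}
By Koebe's theorem, the distance from $\K$ to $\Z^2\setminus V$ tends to infinity.

Take the UST on $\G=V\setminus\K$, free along $\partial\K$ and wired along $\partial V$. The branch $\gamma_i$ from $x_i$, which we call an \textbf{arm}, ends with an \textbf{exit edge}, that is, an edge of $\partial V$. We assume that the $n$ arms are disjoint in $\G$ with positive probability, and $\PP$ denotes the law conditioned on this event. Let $I\subset\partial V$ be the set of the $n$ exit edges that they use.

As usual, local statistics are measured in units of the mean density. Number the exit edges counterclockwise and put
\[
\rho(v)=\PP[v\in I],\qquad F(v)=\sum_{v'\le v}\rho(v'),\qquad \Xi=\{F(v): v\in I\}+n\Z .
\]
We call $\Xi\subset\R$ the \textbf{unfolded process}. Let $\Sine$ be the bulk limit of the GOE, normalised to have intensity one. It is a simple stationary point process. Point processes carry the vague topology.

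\begin{definition}
The arms have \textbf{GOE statistics} if there are sets $S^\delta\subset\R/n\Z$ of Lebesgue measure $(1-o(1))n$ such that $\Xi-s^\delta$ converges in law to $\Sine$ for every choice of $s^\delta\in S^\delta$.
\end{definition}

\subsection{Convergence to the $\Sine$ process}

Let $\Omega$ be a bounded Jordan domain which is convex or has $C^2$ boundary. Let $Q\subset\Omega$ be a closed rectangle with sides parallel to the axes and with $0$ in its interior.

\begin{theorem}\label{thm:main}
Let $V$ be the component of $\delta^{-1}\Omega\cap\Z^2$ containing $0$, let $\K\subset\delta^{-1}Q$, and let $n\to\infty$. Then the arms have GOE statistics if and only if $\delta n\to0$.
\end{theorem}

Nothing else is assumed about the hole or the starting points. For instance, $\K$ may be a square of side about $n/4$ with an arm starting from each of its neighbours. It may also have macroscopic size, as in~\cite{BLLP25}.

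We deduce Theorem~\ref{thm:main} from a criterion which needs no regularity of the boundary. Call the arms \textbf{dilute} if
\begin{equation}\label{eq:dilute}
\sum_{v\in\partial V}\rho(v)^2=o(n).
\end{equation}

\begin{theorem}\label{thm:criterion}
In the general Setup, the arms have GOE statistics if and only if they are dilute. In that case $S^\delta$ can be chosen so that the limits at two positions of $S^\delta$ whose distance tends to infinity are independent.
\end{theorem}

In particular, a single large tree displays the Gaudin--Mehta law $p_1$, the law of a gap of $\Sine$.

\begin{corollary}\label{cor:gaps}
Suppose that the arms are dilute, for instance that $\delta n\to0$ in Theorem~\ref{thm:main}. Then the empirical distribution of the $n$ gaps in one period of $\Xi$ converges weakly in probability to $p_1$.
\end{corollary}

\begin{remark}
The proof also shows that, near positions in $S^\delta$, the unfolding is asymptotically linear in the angle $\arg\phi$. Three questions are left open.
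\begin{itemize}
\item We do not identify $F$. For a small hole we expect $F/n$ to be close to harmonic measure.
\item We do not remove the exceptional set of positions.
\item We do not describe the local limit when $n$ is of order $1/\delta$.
\end{itemize}
\end{remark}

\subsection{An obstruction and a way around it}

The law of $I$ is given by an $n\times n$ determinant of Poisson kernels, due to Fomin~\cite{Fom01}. For fixed $n$, one can pass to the limit in each entry and then study the continuum determinant~\cite{SK11,AO19,BLLP25}. For growing $n$, cancellations make the determinant exponentially small in $n^2$, while its entries are known only up to errors polynomial in $\delta$. We therefore never approximate this determinant.

\paragraph{Heuristics.} Condition on every $(m+1)$-th arm, with $m$ large but fixed. The $m$ arms between two of these lie in a simply connected channel, much longer than it is wide. Map the channel to the half-plane, sending the hole near infinity. The $m\times m$ Fomin determinant of the channel then degenerates to a Vandermonde determinant, so the endpoints form a Jacobi ensemble. The map is random, but it is almost linear on the scale of one gap. This gives $\Sine$ with a random intensity, and negative dependence forces the intensity to be deterministic. What remains is to rule out channels that are pinched at the lattice scale, and this is where $\delta n\to0$ is needed.

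\medskip
Several ideas come from earlier work. Conditioning on all but a large block of particles is familiar from the study of log-gases~\cite{BEY14}. Monotone comparison with a solvable model underlies Aggarwal's universality theorem for lozenge tilings~\cite{Agg23}. Lemma~\ref{lem:monotone} is in the tradition of Karlin's total positivity~\cite{Kar68}. The functions in Section~\ref{sec:decay} are lattice versions of Faddeev's Green's function~\cite{Fad66}, and we handle them by the residue calculus used for dimers in~\cite{KOS06}.

We use the Beurling estimate, the basic properties of loop-erased walk and of the potential kernel~\cite{LL10}, and Koebe's distortion theorem without further reference.

\section{Determinants and channels}\label{sec:channels}

Section~\ref{sec:fomin} recalls Fomin's formula and derives negative dependence from it. Section~\ref{sec:defchannel} introduces the channels. In Section~\ref{sec:jacobi} we show that a long and wide channel carries a Jacobi ensemble (Proposition~\ref{prop:jacobi}).

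\subsection{Fomin's formula and negative dependence}\label{sec:fomin}

Let $L$ be the matrix indexed by $\G$ with $L(x,y)=-1$ for neighbours, and with $L(x,x)$ equal to the number of neighbours of $x$ outside $\K$. For a matrix $M$, let $M_U$ be the principal submatrix indexed by $U$. By the matrix-tree theorem, a disjoint family $\gamma$ of arms has probability
\begin{equation}\label{eq:weight}
\PP[\gamma]\ \propto\ \det L_{\G\setminus\gamma}.
\end{equation}

\begin{theorem}[Fomin~\cite{Fom01}]\label{thm:fomin}
Let $M$ be an invertible matrix indexed by a finite set $U\subset\Z^2$, whose off-diagonal entries vanish except between neighbours. For vertices $y_1,\dots,y_k$ and $z_1,\dots,z_k$,
\[
\det M\cdot\det\big(M^{-1}(y_i,z_j)\big)=\sum_{\pi\in\mathfrak S_k}\mathrm{sgn}(\pi)\sum_{\gamma}\det M_{U\setminus\gamma}\prod_{(y,z)\in\gamma}\big(-M(y,z)\big),
\]
where $\gamma$ ranges over families of disjoint self-avoiding paths from $y_i$ to $z_{\pi(i)}$, $1\le i\le k$.
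\end{theorem}

As in~\cite{AO19,BLLP25}, we remove the signs with a \textbf{zipper}, a dual path from $\partial\tilde\K$ to $\partial\tilde V$. Let $\hat L$ be $L$ with the entries of the edges crossing the zipper multiplied by $(-1)^{n-1}$, and let $\hat G=\hat L^{-1}$. The matrix $\hat L$ is positive definite, and $|\hat G|\le L^{-1}$ entrywise. Moving the zipper conjugates $\hat L$ by a diagonal matrix of signs.

Label the starting points and the exit edges counterclockwise from the zipper. Disjoint arms with total crossing number $k$ realise the cyclic shift by $k$, whose sign is $(-1)^{(n-1)k}$. Moreover, no cycle of $\G\setminus\gamma$ surrounds the hole, so $\det\hat L_{\G\setminus\gamma}=\det L_{\G\setminus\gamma}$. Hence, for $v_1<\dots<v_n$,
\begin{equation}\label{eq:law}
\PP\big[I=\{v_1,\dots,v_n\}\big]\ \propto\ \det\big(\hat G(x_i,v_j^-)\big)\ \ge 0 .
\end{equation}

\begin{lemma}\label{lem:negative}
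For distinct exit edges, $\PP[v,v'\in I]\le\rho(v)\rho(v')$. For every $J\subset\partial V$, the number $|I\cap J|$ has the law of a sum of independent Bernoulli variables. In particular, its variance is at most its mean.
\end{lemma}

\begin{proof}
Suppose that the maximal minors $\Delta_J$ of a real matrix are nonnegative and not all zero. Purbhoo~\cite{Pur18} proved that $\sum_J\Delta_J\prod_{v\in J}z_v$ then has no zero with all $z_v$ in the upper half-plane. By~\eqref{eq:law}, this says that $I$ is strongly Rayleigh. Both assertions hold for every strongly Rayleigh set~\cite{BBL09}.
\end{proof}

\subsection{Channels}\label{sec:defchannel}

Fix an even integer $m\ge2$. Choose $j_0$ uniformly in $\Z/n\Z$, independently of the tree. The arms with indices $j_0+i(m+1)$, $0\le i<\lfloor n/(m+1)\rfloor$, are the \textbf{separators}. The arms strictly between two consecutive separators form a \textbf{block}. Each block has $m$ arms, except possibly one, which has at most $2m$. Let $\F_m$ be the $\sigma$-field generated by $j_0$ and the separators.

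Two consecutive arms of a block are joined by the lattice path that follows $\partial\tilde V$ between their exit edges, and this path meets no separator. So a block lies in a single component $A$ of the complement of the separators in $\G$. We call $A$ its \textbf{channel}. Different blocks have different channels. The determinant in~\eqref{eq:weight} factorises over components, so the blocks are independent given $\F_m$.

The separators join $\K$ to $\Z^2\setminus V$, so $A$ is simply connected. The exit edges in $\partial A$ form the \textbf{window}, and the edges of $\partial A$ leading into $\K$ form the \textbf{far arc}. Each of these two sets is an arc of $\partial A$. Indeed, its edges lead into one connected set, and all other edges of $\partial A$ lead into a second connected set, disjoint from the first. The rest of $\partial A$ consists of two nonempty \textbf{sides}.

Let $\Phi\colon\tilde A\to\mathbb H$ be a conformal map, chosen as a function of $\F_m$, which sends the window onto $[-1,1]$ and a point of the far arc to $\infty$.

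\begin{definition}
A block is \textbf{$R$-good} if it has exactly $m$ arms, $|\Phi|\ge R$ on its far arc, and $\Phi^{-1}(\ii)$ is at distance at least $R$ from $\partial\tilde A$.
\end{definition}

\subsection{The Jacobi ensemble in a channel}\label{sec:jacobi}

Let $\JOE_m$ be the law on $\{-1\le u_1\le\dots\le u_m\le1\}$ with density proportional to $\prod_{i<j}(u_j-u_i)$.

\begin{proposition}\label{prop:jacobi}
Fix $m$. Given $\F_m$, consider the law of the images under $\Phi$ of the $m$ exit edges used by a block. As $R\to\infty$, this law converges weakly to $\JOE_m$, uniformly over $R$-good blocks.
\end{proposition}

We have no control of the channel near the hole. The next lemma lets us replace the true starting points by well-separated ones on the sides.

\begin{lemma}\label{lem:monotone}
Let $M$ be a matrix all of whose minors are nonnegative. Write $D(a,b)$ for the minor with rows $a$ and columns $b$, both increasing $m$-tuples. Let $\mu_a$ be the law proportional to $D(a,\cdot)$, when this function is not zero. If $a\le a'$ coordinatewise, then $\mu_a$ is stochastically dominated by $\mu_{a'}$.
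\end{lemma}

\begin{proof}
By the four functions theorem~\cite{AD78}, it is enough to prove that, for all tuples,
\[
D(a,b)\,D(a',b')\le D(a\wedge a',b\wedge b')\,D(a\vee a',b\vee b').
\]
The matrix $M$ is a limit of matrices with strictly positive minors~\cite{Whi52}, so we may assume that $D>0$. The pairs $(a,b)$ form a distributive lattice. It therefore suffices to treat two elements obtained from their meet by raising two different coordinates by one.

Suppose that the columns $p$ and $r$ are raised, to $q$ and $s$, where $p<q<r<s$. Omitting common indices, the Pl\"ucker relation gives $D_{pr}D_{qs}-D_{ps}D_{qr}=D_{pq}D_{rs}>0$. The case of two rows is the same. If one row and one column are raised, the Desnanot--Jacobi identity writes the difference of the two sides as a product of minors of orders $m+1$ and $m-1$.
\end{proof}

Our only sharp lattice estimate is the following. It is Theorem~1.1 of Kozdron and Lawler~\cite{KL05}, in the form for the Green's function in which it is proved there, together with the uniform convergence of harmonic measure.

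\begin{theorem}[\cite{KL05}]\label{thm:KL}
For every $\eps>0$ there is $R$ with the following property. Let $A$ be simply connected, and let $z_0\in A$ be at distance at least $R$ from $\Z^2\setminus A$. Let $\psi\colon\tilde A\to\D$ be conformal with $\psi(z_0)=0$. Let $G_A$ be the inverse of the Dirichlet Laplacian on $A$, with diagonal entries $4$, and let $\omega(a)=G_A(z_0,a^-)$ be harmonic measure on $\partial A$. Then the image of $\omega$ under $\psi$ is within Prokhorov distance $\eps$ of the uniform law, and
\[
\left|\frac{|\psi(a)-\psi(b)|^2}{4\pi\,\omega(a)\,\omega(b)}\,G_A(a^-,b^-)-1\right|\le\eps\qquad\text{whenever }|\psi(a)-\psi(b)|\ge\eps .
\]
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:jacobi}]
Take any sequence of $R$-good channels with $R\to\infty$, and put $G^*=(L_A)^{-1}$. Order the window from left to right. Order the other edges of $\partial A$ in the direction in which $\Phi$ runs from $-1$ to $-\infty$ and then from $+\infty$ to $1$. By planarity and Theorem~\ref{thm:fomin}, the matrix $G^*(a^-,b^-)$, with $b$ in the window and $a$ outside it, has nonnegative minors. By~\eqref{eq:weight}, the law we are studying is $\mu_x$, where $x$ is the tuple of far edges at which the block starts.

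Let $z_0$ be a vertex nearest to $\Phi^{-1}(\ii)$, and put $w(a)=\pi(1+\Phi(a)^2)\,\omega(a)$. By Theorem~\ref{thm:KL}, the measure $\sum_a w(a)\delta_{\Phi(a)}$ converges vaguely to Lebesgue measure. Also, if $\Phi(a)\to\alpha\in\R\setminus[-1,1]$, then uniformly for $b$ in the window,
\begin{equation}\label{eq:kernel}
G_A(a^-,b^-)=\frac{w(a)w(b)}{\pi}\Big(\frac1{(\alpha-\Phi(b))^2}+o(1)\Big).
\end{equation}

We claim that~\eqref{eq:kernel} also holds for $G^*$. The matrices $L_A$ and $G_A^{-1}$ differ only on the diagonal, by one unit for each far edge. So, with $y$ ranging over the far arc,
\[
G^*=G_A+\sum_yG_A(\cdot,y^-)\,G^*(y^-,\cdot)=G_A+\sum_yG^*(\cdot,y^-)\,G_A(y^-,\cdot).
\]
Theorem~\ref{thm:KL} gives $G_A(y^-,b^-)\asymp\omega(y)\omega(b)$. By the second identity, $G^*(y^-,b^-)/\omega(b)$ therefore varies by a bounded factor as $b$ ranges over the window. The sum $\sum_bG^*(y^-,b^-)$ is an exit probability, and the window has harmonic measure $\frac12+o(1)$. Hence $G^*(y^-,b^-)\le C\omega(b)$. The first identity now gives
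\[
0\le G^*(a^-,b^-)-G_A(a^-,b^-)\le C_\alpha\,\omega(a)\,\omega(b)\sum_y\omega(y).
\]
The last sum tends to $0$, which proves the claim.

Fix $t>1$. Choose tuples $a^{\rm l}$ and $a^{\rm r}$ of side edges whose images under $\Phi$ converge to $-(t+1),\dots,-(t+m)$ and to $t+m,\dots,t+1$, respectively. By the claim, the images of $\mu_{a^{\rm l}}$ and $\mu_{a^{\rm r}}$ under $\Phi$ converge. The limits have densities proportional to $|\det((\alpha_i-u_j)^{-2})|$, with $\alpha_i=\mp(t+i)$. Expanding in powers of $u_j/\alpha_i$, the Cauchy--Binet formula shows that this determinant is a constant multiple of $(1+O(1/t))\prod_{i<j}(u_j-u_i)$. So both limits tend to $\JOE_m$ as $t\to\infty$.

Finally, $a^{\rm l}\le x\le a^{\rm r}$. By Lemma~\ref{lem:monotone}, the expectation under $\mu_x$ of every continuous increasing function of the images converges to its expectation under $\JOE_m$. Such functions determine weak convergence.
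\end{proof}

\section{Local statistics: proof of Theorem~\ref{thm:criterion}}\label{sec:local}

One implication is immediate. Suppose that $\sum\rho^2\ge cn$ along a subsequence. Then the edges with $\rho\ge c/2$ carry $\rho$-mass at least $cn/2$. If $s$ lies in the middle third of the interval $(F(v)-\rho(v),F(v))$ of such an edge, then $\Xi$ never has a point within distance $c/6$ of $s$. These positions have density at least $c/6$, so GOE statistics fail.

For the rest of the section we assume~\eqref{eq:dilute}. We show that most blocks are good in Section~\ref{sec:good}, obtain $\Sine$ with a random intensity in Section~\ref{sec:random}, and identify the intensity in Section~\ref{sec:unfold}.

\subsection{Most channels are long and wide}\label{sec:good}

\begin{proposition}\label{prop:good}
For fixed $m$ and $R$, the expected number of blocks that are not $R$-good is $o(n)$.
\end{proposition}

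The main step is to show that two arms rarely come close to the same point of the boundary. Call an exit edge $e$ \textbf{$\ell$-crowded} if some path in $\G$ that starts at $e^-$ and has at most $\ell$ vertices meets two different arms.

\begin{lemma}\label{lem:crowded}
For fixed $\ell$, the expected number of $\ell$-crowded edges is $o(n)$.
\end{lemma}

\begin{proof}
We use the supremum norm. Call a vertex $y$ of an arm \emph{$\ell$-exposed} if there is a self-avoiding path from $y$, of at most $\ell$ steps and ending with an exit edge, which avoids the other arms and the part of this arm before $y$. Call $y$ \emph{$(\ell,d)$-stray} if it is $\ell$-exposed and its arm later reaches distance more than $d$ from $y$.

\emph{Step 1: stray vertices are rare.} Condition on the other arms, and on the given arm up to a vertex $y$. By Wilson's algorithm~\cite{Wil96} and the domain Markov property, the remainder is the loop-erasure of a walk from $y$ conditioned to cross an exit edge before hitting any of these paths.

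If $y$ is $\ell$-exposed, the conditioning event has probability at least $4^{-\ell}$. The arm also ends within $\ell$ steps with probability at least $4^{-\ell}$. So an arm has on average at most $\ell4^\ell$ exposed vertices. By the Beurling estimate, each is stray with conditional probability at most $C4^\ell(\ell/d)^{1/2}$. For fixed $\ell,d$ and small $\delta$, this gives
\begin{equation}\label{eq:stray}
\E\big[\#\{(\ell,d)\text{-stray vertices}\}\big]\le Cn\,\ell\,16^\ell(\ell/d)^{1/2}.
\end{equation}

\emph{Step 2: a trichotomy.} Fix $d$ and $d'$, and put $\ell'=8(d+\ell+1)$. We claim that, when $\delta$ is small, for each $\ell$-crowded edge $e$ one of the following holds:
\begin{enumerate}
\item[(a)] there is an $(\ell,d)$-stray vertex within distance $\ell$ of $e^-$;
\item[(b)] there is an $(\ell',d')$-stray vertex within distance $\ell'$ of $e^-$;
\item[(c)] there are two edges of $I$ within distance $\ell'+d'$ of $e^-$.
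\end{enumerate}

Take a self-avoiding path $\sigma$ from $e^-$ as in the definition, and stop it as soon as it has met two arms. Its last vertex lies on an arm $\gamma'$, and before that it meets exactly one arm $\gamma$. The first vertex $y$ of $\gamma$ on $\sigma$ is $\ell$-exposed. If (a) fails, the part of $\gamma$ after $y$ lies strictly inside the square of radius $d+\ell+1$ around $e^-$.

The boundary of this square separates $e$ from the hole. It leaves $V$, because $\Z^2\setminus V$ is connected and unbounded. So one of its pieces is a crosscut $\chi$ of $\tilde V$ separating $e$ from the hole. This crosscut has at most $\ell'$ vertices and meets $\gamma'$. Follow $\chi$ from each of its ends until it first meets an arm. The two vertices reached are $\ell'$-exposed. If one of them is not on $\gamma$, then (b) or (c) holds.

Suppose that both are on $\gamma$. They precede $y$. The two end pieces of $\chi$, together with the part of $\gamma$ between these two vertices, form a crosscut $\Gamma$ with the same endpoints as $\chi$. It avoids $\sigma$ and all arms other than $\gamma$. Since $\gamma'$ and $\sigma$ join the hole to $e$, the hole lies on the same side of $\Gamma$ as $e$. So the $n-1$ arms other than $\gamma$ all end on the boundary arc containing $e$ that $\chi$ cuts off. They all meet $\chi$, which is impossible once $n>\ell'+1$. This proves the claim.

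\emph{Step 3: counting.} There are at most $Ct^2$ exit edges within distance $t$ of any vertex. Given $\eps>0$, use~\eqref{eq:stray} to choose $d$, and then $d'$, so that (a) and (b) each account for at most $\eps n$ edges on average. By Lemma~\ref{lem:negative}, the expected number of pairs of edges of $I$ at distance at most $t$ is at most
\[
\sum_{|v-v'|\le t}\rho(v)\rho(v')\le Ct^2\sum_v\rho(v)^2=o(n).
\]
So (c) accounts for $o(n)$ edges.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:good}]
We may assume that $R\ge100$. The windows are disjoint, so at most $2\pi/\eps$ of their images under $\phi$ are longer than $\eps$. For every other block, the extremal distance in $\tilde A$ between the window and the far arc is at least $\frac1{2\pi}\log((1-r_0)/\eps)$. Since $\Phi$ maps the far arc to an interval containing $\infty$, this forces $|\Phi|\ge R$ on the far arc if $\eps$ is small.

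Consider such a block, with $m$ arms, and suppose that $\Phi^{-1}(\ii)$ is within distance $R$ of $\partial\tilde A$. The window and each side have harmonic measure at least $1/5$ from this point. By the Beurling estimate, the point is joined to each of the three by a curve in $\tilde A$ of diameter at most $CR$. Every arm of the block separates the two sides, and so meets these curves. The vertices whose squares meet the curves form a connected set of at most $CR^2$ vertices. Hence the window contains a $CR^2$-crowded edge, and Lemma~\ref{lem:crowded} applies.
\end{proof}

\subsection{Convergence with a random intensity}\label{sec:random}

For $s\in\R/n\Z$, let $v(s)$ be the exit edge with $F(v)-\rho(v)\le s<F(v)$. The exit edges of the separators cut $\partial V$ into half-open arcs, one for each block. The \emph{block of $s$} is the one whose arc contains $v(s)$. It is determined by $\F_m$.

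\begin{lemma}\label{lem:positions}
There are sets $S^\delta$ of measure $(1-o(1))n$ such that, uniformly for $s\in S^\delta$:
\begin{enumerate}
\item[(a)] for all $m$ and $R$, the block of $s$ is $R$-good with probability tending to one;
\item[(b)] for all $t$, we have $\max\{\rho(v):|F(v)-s|\le t\}\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Markov's inequality and a diagonal argument, it is enough to prove each statement on average over $s$, for fixed parameters. For (b), note that only $o(n)$ edges have $\rho\ge\eps$, by~\eqref{eq:dilute}.

For (a), the positions belonging to one block form an interval containing at most $2m+2$ points of $\Xi$. If the interval containing $s$ is longer than $2t$, then $[s-t,s]$ or $[s,s+t]$ contains at most $2m+2$ points. The mean number of points in each of these is within $1$ of $t$. For large $t$, Lemma~\ref{lem:negative} and Chebyshev's inequality bound the probability of this by $C/t$. By Proposition~\ref{prop:good}, the intervals of length at most $2t$ belonging to bad blocks have expected total length $o(n)$. Now let $t\to\infty$.
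\end{proof}

We use the classical asymptotics of the Jacobi ensemble~\cite{AFNvM00,Due04,For10}. Let $(u_j)$ have law $\JOE_m$, and let $m\to\infty$ through even values. Then the empirical measure converges in probability to the arcsine law. Moreover, locally uniformly in $u_0\in(-1,1)$,
\begin{equation}\label{eq:JOE}
\bigg\{\frac{m(u_j-u_0)}{\pi\sqrt{1-u_0^2}}:1\le j\le m\bigg\}\longrightarrow\Sine\qquad\text{in law.}
\end{equation}

From now on fix $s=s^\delta\in S^\delta$. Let $X\subset\R$ be the $2\pi$-periodic set of the angles $\arg\phi(v)-\arg\phi(v(s))$, $v\in I$.

\begin{lemma}\label{lem:random}
If $m\to\infty$ slowly enough as $\delta\to0$, there are positive $\F_m$-measurable variables $\lambda$ such that the conditional law of $\lambda X$ given $\F_m$ converges in probability to $\Sine$.
\end{lemma}

\begin{proof}
First fix $m$, and consider the block of $s$. Put $u_0=\Phi(v(s))$ if $v(s)$ is in the window. Put $u_0=-1$ if it comes before the window, and $u_0=1$ if it comes after.

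Let $r$ be the number of arms of the block that end at or before $v(s)$. Given the tree, $j_0$ is uniform. So for each $i$, the probability that the block has $m$ arms and $r=i$ is at most $1/(m+1)$. On the other hand, suppose that $|u_0|>1-\eps$, with $\eps$ small. By Lemma~\ref{lem:positions}, Proposition~\ref{prop:jacobi} and the arcsine law, $r$ is then within $\sqrt\eps\,m$ of $0$ or $m$ with conditional probability close to one, when $m$ is large and $\delta$ is small. Therefore
\begin{equation}\label{eq:bulk}
\limsup_{m\to\infty}\ \limsup_{\delta\to0}\ \PP\big[|u_0|>1-\eps\big]\le2\sqrt\eps .
\end{equation}

Since $0\notin\tilde A$, we can define $\Theta=-\ii\log(\phi\circ\Phi^{-1})$. This function maps $\mathbb H$ univalently into $\mathbb H$, and it is real and increasing on $(-1,1)$. By reflection it extends univalently to $\D$. When $|u_0|<1$, put
\[
\lambda=\frac{m}{\pi\sqrt{1-u_0^2}\;\Theta'(u_0)},
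\]
and otherwise put $\lambda=1$. If $|u_0|\le1-\eps$ and $|u-u_0|\le\eps/2$, Koebe's theorem gives
\[
\lambda\big(\Theta(u)-\Theta(u_0)\big)=\frac{m(u-u_0)}{\pi\sqrt{1-u_0^2}}\,\big(1+O(|u-u_0|/\eps)\big).
\]
In particular, all points of $\lambda X$ that do not come from this part of the window are at distance at least $c\eps m$ from $0$. Now apply Proposition~\ref{prop:jacobi}, \eqref{eq:JOE} and~\eqref{eq:bulk}, letting $\delta\to0$, then $m\to\infty$, then $\eps\to0$. A diagonal argument concludes.
\end{proof}

\subsection{Unfolding}\label{sec:unfold}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $a$ be the smallest number such that $\E|X\cap[0,a]|\ge1$. By Lemma~\ref{lem:positions}(b), this expectation tends to $1$. By Lemma~\ref{lem:random}, every subsequence has a further subsequence along which $(\lambda a,\lambda X)$ converges in law to a pair $(\Lambda,\Pi)$. Here $\Lambda\in[0,\infty]$, and $\Pi$ is a $\Sine$ process independent of $\Lambda$. For $t>0$, we get
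\[
N_t:=|X\cap[0,ta]|\longrightarrow|\Pi\cap[0,t\Lambda]|\qquad\text{in law.}
\]

Since $\E N_1$ is bounded, $\Lambda$ is almost surely finite. So every $N_t$ is tight. Lemma~\ref{lem:negative} gives $\Var N_t\le\E N_t$, so tightness implies that $\E N_t$ is bounded. Then $N_t$ is bounded in $L^2$, and $\E N_t\to t\,\E\Lambda$. Taking $t=1$ gives $\E\Lambda=1$. By Fatou's lemma,
\[
t^2\,\Var\Lambda\le\Var\,|\Pi\cap[0,t\Lambda]|\le\liminf\Var N_t\le t .
\]
Letting $t\to\infty$ gives $\Lambda=1$.

Thus $\lambda a\to1$ in probability, $X/a$ converges in law to $\Sine$, and $\E N_t\to t$ for every $t>0$. The same argument gives $\E|X\cap[-ta,0]|\to t$. These limits say that the increasing correspondence between $X/a$ and $\Xi-s$ converges to the identity, uniformly on compact sets. Hence $\Xi-s$ converges in law to $\Sine$.

Finally, take two positions in $S^\delta$ whose distance tends to infinity. By Lemma~\ref{lem:negative}, the number of points on each arc between them tends to infinity in probability. For fixed $m$, they therefore have different blocks with probability tending to one. Blocks are independent given $\F_m$, so Lemma~\ref{lem:random} holds jointly for the two positions, with independent limits. The argument above applies to each of them.
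\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gaps}]
Let $f$ be continuous with compact support, and let $(\xi_j)$ list $\Xi$ in increasing order. Put $Y(s)=\sum f(\xi_{j+1}-\xi_j)$, where the sum is over $\xi_j\in[s,s+1)$. Then $\int_0^nY(s)\,ds$ is the sum of $f$ over the $n$ gaps. By Lemma~\ref{lem:negative}, $Y(s)$ has uniformly bounded moments of all orders. It is a function of $\Xi-s$ which is almost surely continuous at $\Sine$. By Theorem~\ref{thm:criterion}, $\E Y(s)\to\int f\,dp_1$ on $S^\delta$, and the covariance at distant positions of $S^\delta$ tends to $0$. So $\frac1n\int_0^nY\to\int f\,dp_1$ in $L^2$.
\end{proof}

\section{Diluteness: proof of Theorem~\ref{thm:main}}\label{sec:dilute}

Put $N=1/\delta$. The hypotheses of Theorem~\ref{thm:main} imply those of the Setup for small $\delta$. There are at most $CN$ exit edges, so $\sum\rho^2\ge n^2/(CN)$. Diluteness therefore forces $n=o(N)$. By Theorem~\ref{thm:criterion}, it remains to prove the converse, and we assume from now on that $n=o(N)$.

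In Section~\ref{sec:decay} we build functions which express each column of the Fomin matrix as a combination of columns with small coefficients, up to an error $e^{-cN}$. In Section~\ref{sec:lower} we show that the partition function is at least $e^{-o(nN)}$. Section~\ref{sec:conclusion} combines the two estimates.

\subsection{Harmonic functions with exponential decay}\label{sec:decay}

Fix an exit edge $v$. In this subsection only, we place the origin at $v^-$. We use three standard consequences of the regularity of $\Omega$, with constants depending only on $\Omega$.
\begin{enumerate}
\item[(G1)] There are a unit vector $\nn$ and orthonormal coordinates $(\xx,\yy)$, with $\xx=\nn\cdot z$, such that $\xx\ge-C_0(1+\yy^2/N)$ for all $z$ in or adjacent to $V$ with $|z|\le N/C_0$. We take $C_0\ge1$.
\item[(G2)] A ball of radius $t\ge1$ contains at most $Ct$ exit edges.
\item[(G3)] Simple random walk from $v^-$ leaves $V$ at distance greater than $t$ with probability at most $C/t$.
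\end{enumerate}
Fix $\eps_0\le1/(100C_0)$, smaller than a quarter of the distance from $Q$ to $\partial\Omega$. Write
\[
\Delta g(z)=\sum_{z'\sim z}\big(g(z')-g(z)\big),\qquad \|g\|_\partial^2=\sum_{e\in\partial V}g(e^+)^2 .
\]

\begin{lemma}\label{lem:decay}
For every $\kappa>0$ there is $c>0$ such that the following holds for large $N$ and all $v$. There is a function $g\colon\Z^2\to\R$, supported within distance $\eps_0N$ of $v^-$, with $\|g\|_\partial\le\kappa$ and
\[
|\Delta g+\mathbf 1_{v^-}|\le e^{-cN}\quad\text{on }V.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a multipole that is small on the boundary.} Let $\mathfrak a$ be the potential kernel, normalised by $\Delta\mathfrak a=\mathbf 1_0$. Let $\mathsf h$ be the law of the first vertex outside $V$ of the walk from $v^-$. Obtain $\mathsf h_r$ from it by moving all the mass at distance greater than $r$ to $v^+$. Put $\nu=\mathbf 1_0-\mathsf h_r$ and $g_0=-\mathfrak a*\nu$. Then $\nu$ has total mass zero and agrees with $\mathbf 1_0$ on $V$.

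For $z\notin V$, the function $\mathfrak a(z-\cdot)$ is harmonic in $V$, so
\[
g_0(z)=\sum_{|w|>r}\mathsf h(w)\big(\mathfrak a(z-v^+)-\mathfrak a(z-w)\big).
\]
The bracket is $O(\log|w|)$ for $|z|\le2|w|$, and $O(|w|/|z|)$ otherwise. By (G2), its norm $\|\cdot\|_\partial$ is $O(|w|^{1/2}\log|w|)$. By (G3), we get $\|g_0\|_\partial\le Cr^{-1/2}\log r$. Fix $r$ so that this is at most $\kappa/2$. From now on, constants may depend on $r$.

\emph{Step 2: exponential weights.} For $\zeta\in\mathbb C^2$, put $\sigma(\zeta)=4-2\cosh\zeta_1-2\cosh\zeta_2$ and $\hat\nu(\zeta)=\sum_w\nu(w)e^{-\zeta\cdot w}$. For small $p\in\R^2$, define the real function
\[
g_p(z)=\int_{[-\pi,\pi]^2}\frac{\hat\nu(\zeta)}{\sigma(\zeta)}\,e^{\zeta\cdot z}\,\frac{d\xi}{4\pi^2},\qquad\zeta=p+\ii\xi .
\]
Then $-\Delta g_p=\nu$, and $p=0$ gives the function of Step~1.

With $s_j=\sinh(\zeta_j/2)$, we have $\sigma=-4(s_1+\ii s_2)(s_1-\ii s_2)$. Since $\hat\nu(0)=0$, the ratio $\hat\nu/\sigma$ is a combination of the two functions $(s_1\pm\ii s_2)^{-1}$ with smooth coefficients. For small $p$, each map $\xi\mapsto s_1\pm\ii s_2$ is a diffeomorphism of a fixed neighbourhood of $0$, with a single zero $\xi_\pm$. Outside this neighbourhood, $\sigma$ does not vanish.

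So $\hat\nu/\sigma$ is a sum of two terms whose $j$-th derivatives are $O(|\xi-\xi_\pm|^{-1-j})$. A dyadic decomposition around $\xi_\pm$ and integration by parts give
\begin{equation}\label{eq:faddeev}
|g_p(z)|\le\frac{C\,e^{p\cdot z}}{1+|z|}.
\end{equation}
The integrand is continuous in $L^1$ as a function of $p$. Hence, for each $z$, we have $g_p(z)\to g_0(z)$ as $p\to0$, uniformly in $v$ and $N$.

Near $0$, the curve $\{\sigma=0\}$ has two complex conjugate branches $s_1\pm\ii s_2=0$. On each, $\zeta\mapsto\Re\zeta$ is a local real-analytic diffeomorphism onto $\R^2$. We can thus parametrise one branch holomorphically by $k\mapsto\zeta(k)$, with $\Re\zeta(k)=-k\nn$ for real $k$. For a suitable orientation of $\yy$,
\begin{equation}\label{eq:branch}
\zeta'(k)\cdot z=-(\xx+\ii\yy)+O(|k||z|).
\end{equation}

Write $g^k=g_{\Re\zeta(k)}$. As $k$ moves along a path avoiding $0$, the torus of integration meets $\{\sigma=0\}$ along the arc $\zeta(k)$ and its conjugate. Stokes' theorem and the residue formula give
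\begin{equation}\label{eq:residue}
g^{k_1}(z)-g^{k_0}(z)=\Re\int_{k_0}^{k_1}\beta(k)\,e^{\zeta(k)\cdot z}\,dk,\qquad\beta=\pm\frac{\hat\nu(\zeta)\,\zeta_1'}{\pi\ii\,\partial_2\sigma(\zeta)} .
\end{equation}
The function $\beta$ is holomorphic and bounded, because $\hat\nu(\zeta(k))=O(|k|)$ and $|\partial_2\sigma(\zeta(k))|\asymp|k|$.

\emph{Step 3: correcting for curvature.} Let $\tau$ be small, put $\varsigma^2=20C_0\tau/N$, and let $N$ be large. Let $\bar g$ be the average of $g^k$ over real $k\in[\tau/2,3\tau/2]$, with weight proportional to $e^{-(k-\tau)^2/2\varsigma^2}$. Then $-\Delta\bar g=\nu$. We claim that, for $z$ in or adjacent to $V$ with $|z|\le2\eps_0N$,
\begin{equation}\label{eq:gauss}
|\bar g(z)|\le\frac{C}{1+|z|}\,e^{-c\tau|z|^2/N},
\end{equation}
with constants independent of $\tau$.

If $\xx\ge|\yy|$ or $|z|\le4C_0$, this follows from~\eqref{eq:faddeev}. Otherwise (G1) gives $|\xx|\le|\yy|$. Consider
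\[
k=s-\ii t\,\mathrm{sgn}(\yy),\qquad \tau/2\le s\le3\tau/2,\quad 0\le t\le\tau .
\]
By (G1) and~\eqref{eq:branch}, for small $\tau$ we have $|e^{\zeta(k)\cdot z}|\le C\exp(0.1\,\varsigma^2\yy^2-0.9\,t|\yy|)$.

Put $k_*=\tau-\ii\tau\,\mathrm{sgn}(\yy)$ and $H(k)=g^{k_*}(z)+\int_{k_*}^k\beta e^{\zeta\cdot z}$. Then $H$ is holomorphic, and $\Re H(k)=g^k(z)$ by~\eqref{eq:residue}. Integrating first horizontally and then vertically, and using~\eqref{eq:faddeev} at $k_*$, we get
\[
|H(k)|\le\frac C{|\yy|}\exp\big(0.1\,\varsigma^2\yy^2-0.8\,t|\yy|\big).
\]

Now $\bar g(z)$ is the real part of the Gaussian average of $H$. Move the contour to the height $t=\varsigma^2|\yy|$, which is at most $\tau/2$ by the choice of $\eps_0$. At height $t$, the modulus of the Gaussian weight is multiplied by $e^{t^2/2\varsigma^2}$. The horizontal part of the new contour therefore contributes at most $C|\yy|^{-1}e^{-0.2\,\varsigma^2\yy^2}$. The two vertical parts contribute at most
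\[
\frac C{|\yy|}\cdot\frac\tau\varsigma\,\exp\Big(0.1\,\varsigma^2\yy^2-\frac{\tau^2}{8\varsigma^2}\Big).
\]
Since $\varsigma^2\yy^2\le\tau^2/(4\varsigma^2)$, this obeys the same bound. This proves~\eqref{eq:gauss}.

\emph{Step 4: cutting off.} Let $g$ equal $\bar g$ for $|z|\le\eps_0N$ and $0$ elsewhere. At the outer endpoints of exit edges, both $g$ and $g_0$ are $O(1/(1+|z|))$. By (G2), their contributions to $\|\cdot\|_\partial$ from $|z|>t$ are $O(t^{-1/2})$. For $|z|\le t$, the difference $g-g_0$ tends to $0$ with $\tau$. So we can fix $\tau$ such that $\|g-g_0\|_\partial\le\kappa/2$ for all large $N$. By~\eqref{eq:gauss}, the cut-off changes the Laplacian on $V$ by at most $e^{-cN}$.
\end{proof}

\subsection{A lower bound on the partition function}\label{sec:lower}

Enlarge $Q$ slightly, so that all the $x_i$ lie in $Q_N=NQ\cap\Z^2$. Stop each arm at its first vertex $y_i$ outside $Q_N$, and condition on these initial segments. All estimates below are uniform in the segments.

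Let $\G'$ be $\G$ with the segments removed, except for their tips $y_i$. Put $\hat G'=(\hat L_{\G'})^{-1}$, and define the column vectors $h_v=(\hat G'(y_i,v^-))_{1\le i\le n}$. The tips are attached to the hole by the segments, so the proof of~\eqref{eq:law} applies again. The conditional probability that $I=J$ is $|\det h_J|/Z$, where $h_J=(h_v)_{v\in J}$ and
\[
Z=\sum_{|J|=n}|\det h_J|=\sum_\gamma\frac{\det\hat L_{\G'\setminus\gamma}}{\det\hat L_{\G'}}=\sum_\gamma\det\hat G'_\gamma .
\]
Here $\gamma$ ranges over the disjoint continuations of the arms, and the last equality is Jacobi's identity.

\begin{lemma}\label{lem:lower}
We have $Z\ge\exp(-Cn\sqrt{nN})$.
\end{lemma}

\begin{proof}
Let $w=\lceil\sqrt{N/n}\,\rceil$, so that $wn=o(N)$. Let the tips above the top side of $Q_N$ have abscissae $a_1<a_2<\cdots$. Choose abscissae $b_1<b_2<\cdots$ within that side, at distance at least $3w$ from each other and from its ends, with $|b_i-a_i|\le Cwn$.

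Measure heights from the top side. Join the $i$-th tip to the point with abscissa $b_i$ and height $n+1$ by a path with one horizontal piece. Put this piece at height $n+1-i$ if $b_i>a_i$, and at height $i$ otherwise. These paths are disjoint and have length at most $Cwn$. Continue each by the part in $V$ of a vertical corridor of width $2w+1$. Treat the other three sides in the same way.

We obtain disjoint sets $U_1,\dots,U_n$ whose union $U$ contains no cycle surrounding the hole. A walk from $y_i$ leaves $U_i$ through an exit edge with probability at least $\exp(-C(wn+N/w))$. Indeed, it can follow the thin part step by step, and then cross each stretch of length $w$ of the corridor with probability bounded below.

Since $\hat L_{\G'}$ is positive definite, $\hat G'_U\ge(\hat L_U)^{-1}$ as quadratic forms. Also, $\hat L_U$ is conjugate to $L_U$ by a diagonal matrix of signs. So, if $\gamma_i\subset U_i$ for all $i$,
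\[
\det\hat G'_\gamma\ge\det\big((L_U)^{-1}\big)_\gamma\ge\prod_i\det\big((L_{U_i})^{-1}\big)_{\gamma_i}.
\]
For the last step, write each determinant as a product of diagonal Green's functions in successively smaller domains, and use domain monotonicity. The $i$-th factor is the probability that the walk from $y_i$, stopped on leaving $U_i$, has loop-erasure $\gamma_i$. Summing over $\gamma$ gives $Z\ge\exp(-Cn(wn+N/w))$.
\end{proof}

\subsection{Conclusion}\label{sec:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\kappa\in(0,1)$ and an exit edge $v$, and take $g$ from Lemma~\ref{lem:decay}. Its support avoids $Q_N$ and the tips, and we may move the zipper away from it. Then
\[
\hat L_{\G'}\,g=\mathbf 1_{v^-}+\sum_{e\in\partial V}g(e^+)\mathbf 1_{e^-}+O(e^{-cN})\qquad\text{on }\G'.
\]
Apply $\hat G'$, whose entries are $O(N^2)$, and evaluate at the tips, where $g=0$. Moving the zipper back changes only signs. After decreasing $c$, we obtain a decomposition
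\begin{equation}\label{eq:split}
h_v=s_v+r_v,\qquad s_v=\sum_{e\in\partial V}c_v(e)\,h_e,\qquad\|c_v\|_2\le\kappa,\qquad\|r_v\|_1\le e^{-cN}.
\end{equation}

Fix $\eps\in(0,1)$, put $q=\lceil\eps n\rceil$, and let $T$ be a set of $q$ exit edges. The conditional probability that $T\subset I$ is $Z^{-1}\sum_J|\det(h_T,h_J)|$, where $|J|=n-q$. Split each column of $h_T$ by~\eqref{eq:split}. This gives $2^q$ terms, of two kinds.

\emph{Terms with at least $q/2$ columns $s_v$.} The columns indexed by $T$ have the form $\sum_eM(v,e)h_e$. Each row of $M$ is either $c_v$, of norm at most $\kappa$, or $\mathbf 1_v-c_v$, of norm at most $2$. By Hadamard's inequality, all $q\times q$ minors of $M$ are at most $2^q\kappa^{q/2}$ in absolute value. By multilinearity, the sum over $J$ is at most
\[
2^q\kappa^{q/2}\sum_J\sum_{|T'|=q}|\det(h_{T'},h_J)|=2^q\kappa^{q/2}\binom nq Z .
\]

\emph{Terms with more than $q/2$ columns $r_v$.} Bound the determinant by the product of the $\ell^1$ norms of its columns. Exit probabilities sum to at most one, so $\sum_e\|h_e\|_1\le n$, and hence $\|s_v\|_1\le n$. The sum over $J$ is thus at most $n^ne^{-cNq/2}$. By Lemma~\ref{lem:lower} and $n=o(N)$, this is at most $e^{-c'nN}Z$ for large $N$, with $c'>0$ depending on $\kappa$ and $\eps$.

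Add the terms, use $\binom nq\le(e/\eps)^q$, and average over the initial segments. For every $T$ of size $q$, we get
\begin{equation}\label{eq:T}
\PP[T\subset I]\le\Big(\frac{4e\sqrt\kappa}{\eps}\Big)^q+2^qe^{-c'nN}.
\end{equation}

Let $B=\{v:\rho(v)\ge\eps\}$, so that $|B|\le n/\eps$. This set has at most $(e/\eps^2)^q$ subsets of size $q$. Choose $\kappa$ with $4e^2\sqrt\kappa\le\eps^3/2$. Then~\eqref{eq:T} and a union bound give $\PP[|I\cap B|\ge q]\to0$. Consequently,
\[
\sum_v\rho(v)^2\le\eps n+\E|I\cap B|\le2\eps n+o(n).
\]
Since $\eps$ is arbitrary, the arms are dilute. Theorem~\ref{thm:criterion} completes the proof.
\end{proof}

\end{document}
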